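# OPTIMAL APPROXIMATION RATES FOR PURE JUMP STOCHASTIC DIFFERENTIAL EQUATIONS: ADAPTIVE AND NONADAPTIVE METHODS

Claude

*Autonomous unpublished manuscript*

We determine how fast the terminal value of a stochastic differential equation driven by a Lévy process $Y$ can be approximated, in probability, by an arbitrary method using $n$ values of $Y$. The coefficient is smooth, $Y$ has no Gaussian part, and its small jumps behave like those of a strictly stable process of index $\alpha\in(0,2)$.

When the evaluation times are fixed in advance, the best rate is $(n/\log n)^{1/\alpha}$. When they are chosen sequentially, a bisection scheme does polynomially better, and no method improves on its rate. This rate exhibits a phase transition, caused by pairs of jumps which nearly cancel. For example, for a rotation invariant stable process in $\mathbb R^m$ it is $n^{2/\alpha-1/2}$ if $2\alpha+m>4$, it is $n^{2/\alpha-1/2}/\sqrt{\log n}$ if $2\alpha+m=4$, and it is $n^{2/\alpha-2/(2\alpha+m)}$ if $2\alpha+m<4$. For one-sided jumps it is always $n^{2/\alpha-1/2}$.

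**1. Introduction.** Let $Y$ be an $m$-dimensional Lévy process with no Gaussian part, with Lévy measure $F$, and with drift $b$ relative to truncation at level 1. We are interested in the equation

$$X_t=x_0+\int_0^t f(X_{s-})\,dY_s, \tag{1.1}$$

where $f:\mathbb R^d\to\mathbb R^{d\times m}$ is $C^2$ and the solution is assumed not to explode.

A *method* observes $Y$ at finitely many times in $[0,1]$, one after the other, and then outputs an approximation of $X_1$. The next time, the decision to stop and the output are measurable functions of the values already observed and of an auxiliary variable independent of $Y$. The *cost* of the method is the expected number of evaluations. The method is *nonadaptive* if the times and their number do not depend on $Y$. The problem is to find the smallest order of error achievable at cost $n$.

For Brownian noise this problem is classical. Clark and Cameron (1980) showed that for systems the rate $\sqrt n$ of the Euler scheme cannot in general be improved on a regular grid. For scalar equations with smooth coefficients, Müller-Gronbach (2004) found the exact asymptotics over all methods: adaptation improves the constant, but not the order. Lower bounds are also known for jump-diffusions with finitely many jumps; see Przybyłowicz, Sobieraj and Stępień (2022) and Przybyłowicz, Schwarz and Szölgyenyi (2023).

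For pure jump noise with infinite activity, the results we know of concern particular schemes. Jacod and Protter (1998) proved that the Euler scheme converges faster than $\sqrt n$. Jacod (2004) found its exact rate for stable-like Lévy measures, namely

$$v_n=(n/\log n)^{1/\alpha}$$

when $\alpha>1$ or $Y$ is symmetric. See Ben Alaya, Kebaier and Ngo (2021) for the multilevel error. The schemes of Rubenthaler (2003), Fournier (2011) and Dereich (2011) rely on different information, since they simulate individual jumps. These results leave open whether some other use of $n$ values of $Y$ can beat $v_n$, and what the best rate is. We answer both questions.

Our assumptions involve an index $\alpha\in(0,2)$. Throughout, $C$ and $c$ are positive constants whose values may vary. We write $b(r)=b-\int_{\{r<|y|\le1\}}y\,F(dy)$.

HYPOTHESIS (H1-$\alpha$). *For $r\in(0,1]$ we have $F(|y|>r)\le Cr^{-\alpha}$ and $|b(r)|\le Cr^{1-\alpha}$.*

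HYPOTHESIS (H2-$\delta$), for $0<\delta<\infty$. *For $z\in\mathbb R^m$ and $0<\rho\le r\le 1$,*
$$F(\{y:r<|y|\le1,\ |y-z|\le\rho\})\le Cr^{-\alpha}(\rho/r)^\delta .$$

HYPOTHESIS (H2-$\infty$). *There is $y_0\in\mathbb R^m$ such that $\langle y_0,y\rangle\ge|y|$ for $F$-almost all $y$ with $|y|\le1$.*

HYPOTHESIS (H3). *There are a linear subspace $\mathcal E\subset\mathbb R^m$ of dimension $q\ge1$ and a nonempty open cone $\Gamma$ of $\mathcal E$ such that $F(dy)\ge c|y|^{-\alpha-q}1_{\{y\in\Gamma,\,|y|\le c\}}\,dy$, where $dy$ is Lebesgue measure on $\mathcal E$.*

The condition on $b(r)$ follows from the condition on $F$ when $\alpha>1$, and it holds when $Y$ is symmetric. When $\alpha<1$ it says that $Y$ is the sum of its jumps. When $\alpha\ge1$ one coordinate of $Y$ may be equal to $t$, so (1.1) may contain a drift term. Hypothesis (H2-$\delta$) limits the cancellation between jumps, and (H2-$\infty$) says that the small jumps are one-sided.

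Under (H1-$\alpha$) and (H2-$\delta$), with $\delta\in(0,\infty]$, we put $\gamma=\alpha+\delta/2$ and

$$u_n=n^{2/\alpha}/a_n,$$

where $a_n$ is as follows.

*Case* 1. If $\gamma>2$, then $a_n=\sqrt n$.

*Case* 2. If $\gamma=2$, then $a_n=\sqrt{n\log n}$.

*Case* 3. If $\gamma<2$, then $a_n=n^{1/\gamma}$.

In each case $u_n/v_n$ exceeds a positive power of $n$ for large $n$.

We now describe the schemes. Let $g(x)(y,z)=Df(x)[f(x)y]\,z$, so that $g=ff'$ in dimension one. This is bilinear in $(y,z)$, so $g(x)$ acts linearly on $\mathbb R^m\otimes\mathbb R^m$. For $I=(s,t]$ set

$$\Delta_I=Y_t-Y_s,\qquad A_I=\int_I(Y_{r-}-Y_s)\otimes dY_r .$$

Take a deterministic grid $0=t_0<\dots<t_N=\tau\le 1$, with *cells* $J_k=(t_{k-1},t_k]$ of lengths $h_k$, and a number $u\ge1$. For each $k$ take a finite partition $\pi_k$ of $J_k$ into intervals, determined by the increments of $Y$ within $J_k$. Let $\Psi_k$ be the composition, in chronological order, of the Euler steps $x\mapsto x+f(x)\Delta_I$ for $I\in\pi_k$. Put

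$$\xi_k=\sum_{I\in\pi_k}A_I,\qquad \beta_k=E(\xi_k1_{\{|\xi_k|\le1/u\}}),$$

$$\widehat X_0=x_0,\qquad \widehat X_k=\Psi_k(\widehat X_{k-1})+g(\widehat X_{k-1})\beta_k. \tag{1.2}$$

The correction $\beta_k$ is deterministic and does not depend on $f$.

The *bisection rule* with parameter $L\ge1$ partitions a cell of length $h$ as follows. Set

$$\varepsilon=Lh^{1/\alpha},\qquad \rho_j=2^{j/8}\varepsilon. \tag{1.3}$$

The cell has generation 0. An interval $I$ of generation $j$ is replaced by its two halves, of generation $j+1$, if and only if $|\Delta_I|\wedge1>\rho_j$. This stops at the latest when $\rho_j\ge1$.

THEOREM 1.1. *Assume* (H1-$\alpha$), *and take $t_k=k/n$ for $0\le k\le n$.*

(a) *If $\pi_k=\{J_k\}$ and $u=v_n$, the sequence $v_n\max_k|\widehat X_k-X_{k/n}|$ is tight.*

(b) *Assume also* (H2-$\delta$) *for some $\delta\in(0,\infty]$. If $\pi_k$ is given by the bisection rule with $L=1$, and $u=u_n$, then the scheme has cost at most $Cn$ and the sequence $u_n\max_k|\widehat X_k-X_{k/n}|$ is tight.*

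Lower bounds require some nondegeneracy: $X_1$ is a function of $Y_1$ when $f$ is constant, and for $f(x)=x$ a jump of size $-1$ sends $X$ to 0 forever. Under (H3), let $\Omega_0$ be the event on which

(i) $g(X_t)(y,y)\ne0$ for some $t<1$ and some $y\in\mathcal E$;

(ii) for every $s\le1$, the Jacobian of $x\mapsto x+f(x)\Delta Y_s$ at $X_{s-}$ is invertible.

THEOREM 1.2. *Assume* (H1-$\alpha$) *and* (H3). *For each $n$ let $Z^n$ be the output of a method of cost at most $n$, and let $\eta_n\to0$.*

(a) *If the methods are nonadaptive, then*
$$P(\{v_n|Z^n-X_1|\le\eta_n\}\cap\Omega_0)\to0 .$$

(b) *Assume also* (H2-$\delta$) *and, in Cases* 2 *and* 3, *that $\Gamma=-\Gamma$ and $q=\delta$. Then, for arbitrary methods,*
$$P(\{u_n|Z^n-X_1|\le\eta_n\}\cap\Omega_0)\to0 .$$

Thus $v_n$ and $u_n$ are the optimal rates for each individual equation with $P(\Omega_0)>0$.

REMARK 1.1. All the hypotheses on $Y$ hold in the following situations.

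- $Y$ satisfies (H1-$\alpha$) and $F$ has a density comparable to $|y|^{-m-\alpha}$ near 0. Then $\delta=m$. This covers rotation invariant stable processes and their tempered or truncated versions.
- $Y$ has independent symmetric $\alpha$-stable coordinates. Then $\delta=1$, and $\mathcal E$ is any axis.
- $Y$ is a real strictly stable process with jumps of one sign only. Then $\delta=\infty$.

In particular, for a real strictly stable process with jumps of both signs the transition occurs at $\alpha=3/2$. For the Cauchy process the two optimal rates are $n/\log n$ and $n^{4/3}$.

REMARK 1.2. Condition (ii) holds almost surely if $F$ is a finite sum of measures, each absolutely continuous on a linear subspace. Indeed, the determinant in question is a polynomial in $\Delta Y_s$ which equals 1 at the origin, so its zero set is $F$-null. For $d=m=1$ and $F$ absolutely continuous, we therefore have $P(\Omega_0)=1$ as soon as $ff'(x_0)\neq0$.

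REMARK 1.3. The three cases can be understood as follows. A typical increment has size $\varepsilon=n^{-1/\alpha}$ and causes an error of size $\varepsilon^2$. An isolated large jump shows in the increment, and bisection locates it cheaply. Two jumps of size $R\varepsilon$ whose sum is $O(\varepsilon)$ do not show. They occur in a given cell with probability about $R^{-2\alpha-\delta}$ and cause an error of size $R^2\varepsilon^2$. The undetected errors thus have tail index $\gamma$, and a centered sum of $n$ of them has size $\varepsilon^2a_n=1/u_n$.

REMARK 1.4. Jacod (2004) showed that the local Euler error is carried by products of two jumps falling in the same step, and that the range of their sizes produces the logarithm in $v_n$. We use this mechanism in Lemmas 3.4 and 4.2(a). A correction by a multiple of $ff'$, as in (1.2), appears in Remark 1.4 of that paper. Figueroa-López and Tankov (2014) use adaptive bisection of Lévy paths to compute expectations for killed processes, and they discuss how to sample the required bridges. Lower bounds by conditioning on bridges go back to Clark and Cameron (1980). For the pathwise treatment of (1.1) by $p$-variation, see Williams (2001).

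REMARK 1.5. We do not determine optimal constants, and we do not treat a drift when $\alpha<1$. Theorem 1.2 is void when $g(x)(y,y)$ vanishes identically, as it does for Lévy's area.

Section 2 recalls some known results and gives pathwise bounds. Section 3 contains estimates on $Y$ and an expansion of the error. The two key lemmas are in Section 4, and the theorems are proved in Section 5.

**2. Tools.** We assume (H1-$\alpha$) from now on. We also assume that $f$ has compact support; this restriction is removed in Section 5. We fix $p\in(\alpha\vee1,2)$ and write $\|H\|_I$ for the $p$-variation seminorm of a path $H$ on an interval $I$. The letter $\Theta$ denotes finite random variables, which may change from line to line. They do not depend on the interval or cell under consideration, and if they depend on $n$ they form a tight sequence.

2.1. *Known results.* We use five of them.

(K1) [Young (1936).] For finite sequences $(H_i)_{0\le i<l}$ and $(y_i)_{0\le i\le l}$,
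$$\Big|\sum_{i=1}^l(H_{i-1}-H_0)(y_i-y_{i-1})\Big|\le C\|H\|\,\|y\|.$$

(K2) [Lépingle (1976).] A purely discontinuous martingale $M$ satisfies $E\|M\|_{[0,t]}^p\le CE\sum_{s\le t}|\Delta M_s|^p$.

(K3) [Mecke's formula; Last and Penrose (2018), Chapter 4.] For a nonnegative measurable functional $\Phi$,
$$E\sum_{s\le t,\ \Delta Y_s\ne0}\Phi(Y,s,\Delta Y_s)=\int_0^tds\int F(dx)\,E\,\Phi(Y+x1_{[s,\infty)},s,x).$$
The analogous formula holds for sums over pairs of jump times $s<s'$, with two jumps added to $Y$.

(K4) [Esseen (1968).] Let $\chi_k$ be finitely many independent real variables, and let $\chi_k'$ be an independent copy of $\chi_k$. For $\lambda>0$ and a universal constant $C$,
$$\sup_yP\Big(\Big|\sum_k\chi_k-y\Big|\le\lambda\Big)\le C\Big(\sum_kE\Big(\frac{(\chi_k-\chi_k')^2}{\lambda^2}\wedge1\Big)\Big)^{-1/2}.$$

(K5) [Protter (2005), Theorem V.39.] The solution of (1.1) at a fixed time has a version which is $C^1$ in the initial point, and its Jacobian solves the linearized equation.

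By Itô's formula, the determinant of this Jacobian is a Doléans exponential. At each jump it is multiplied by the determinant of the matrix in (ii). It is therefore nonzero when (ii) holds.

2.2. *Pathwise bounds.* For $I=(s,t]\subset(0,1]$ put

$$V_I=\|Y\|_{[s,t]},\qquad W_I=\inf_{r\in I}\big(\|Y\|_{[s,r)}\vee\|Y\|_{[r,t]}\big),\qquad B_I=(V_I\wedge1)(W_I\wedge1).$$

So $W_I$ measures the oscillation which remains when one jump is disregarded. Since $\int_{\{|y|\le r\}}|y|^pF(dy)\le Cr^{p-\alpha}$ for $r\le1$, (K2) shows that $Y$ and $X$ have finite $p$-variation on $[0,1]$. We have

$$W_I\le V_I\le|\Delta_I|+4W_I,\qquad \sum_IV_I^2\le V_J^2\quad\text{for disjoint intervals }I\subset J. \tag{2.1}$$

The first statement follows from the triangle inequality. The second follows from the superadditivity of $V^p$ and $p<2$.

Let $R_I=\int_I(f(X_{r-})-f(X_s))\,dY_r$ be the local error of an Euler step.

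LEMMA 2.1. *Almost surely, for all intervals $I\subset J=(s_0,t_0]\subset(0,1]$,*
$$|A_I|\le CV_IW_I,\qquad |R_I|\le\Theta V_IW_I,\qquad |R_I-g(X_{s_0})A_I|\le\Theta V_JV_IW_I .$$

PROOF. Along a suitable sequence of partitions, the left Riemann sums for $\int Y_-\otimes dY$ and $\int f(X_-)dY$ converge almost surely, uniformly on $[0,1]$. By right continuity of $Y$, adding the endpoints of $I$ to the partitions does not change the limits. So $A_I$ and $R_I$ are limits of Riemann sums over $I$, simultaneously for all $I$.

By (K1) we first get $|R_I|\le C\|f(X)\|_{[0,1]}V_I$. Hence

$$|X_t-X_s|\le\Theta V_{(s,t]}\qquad\text{for all }s<t. \tag{2.2}$$

Now let $I=(s,t]$, and let $H$ be a path such that $|H_{t'}-H_{s'}|\le KV_{(s',t']}$ whenever $s\le s'<t'\le t$. By superadditivity, $\|H\|\le K\|Y\|$ on every subinterval of $[s,t]$. Fix $r\in I$, and split a Riemann sum for $\int_I(H_--H_s)dY$ according to whether the left endpoint of a step is smaller than $r$ or not. By (K1), the two parts are bounded by $C\|H\|_{[s,r)}V_I$ and $C\|H\|_{[s,t]}\|Y\|_{[r,t]}$. Taking the infimum over $r$, we see that the sum is at most $CKV_IW_I$.

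The choices $H=Y$ and $H=f(X)$ give the first two claims. For the third, take $x=X_{s_0}$ and $H=f(X)-Df(x)[f(x)Y]$. For $I'=(s',t']\subset J$ we have $X_{t'}-X_{s'}=f(X_{s'})\Delta_{I'}+R_{I'}$, with $|R_{I'}|\le\Theta V_{I'}^2$. Taylor's formula and (2.2) then give $|H_{t'}-H_{s'}|\le\Theta V_JV_{I'}$, so we may take $K=\Theta V_J$. □

**3. Preliminary estimates.**

3.1. *About the driving process.* In this subsection $t\in(0,1]$, and $V,W,B$ refer to the interval $(0,t]$. For $r\in(0,1]$, let $Y^r$ be the process $Y$ with its jumps of modulus bigger than $r$ removed.

LEMMA 3.1. *For $r\in(0,1]$ and integers $k\ge1$,*
$$P(V>r)\le Ctr^{-\alpha},\qquad P(\|Y^r\|_{[0,t]}>2kr)\le(Ctr^{-\alpha})^k .$$
*In particular, $E(V^2\wedge1)\le Ct$.*

PROOF. Write $Y^r_t=b(r)t+M^r_t$, where $M^r$ is a martingale. By (K2), $E\|M^r\|^p_{[0,t]}\le Ctr^{p-\alpha}$. It follows that, for every $t>0$,
$$P(\|Y^r\|_{[0,t]}>r)\le Ctr^{-\alpha}.$$
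Indeed, this is Markov's inequality if $t|b(r)|\le r/2$, and otherwise $tr^{-\alpha}\ge c$. Adding the probability of a jump bigger than $r$ gives the first claim.

For the second we iterate, as in Hoffmann-Jørgensen (1974). Let $\sigma_0=0$ and $\sigma_i=\inf\{s>\sigma_{i-1}:\|Y^r\|_{[\sigma_{i-1},s]}>r\}$. The gaps between these times are i.i.d., and $P(\sigma_1\le t)\le Ctr^{-\alpha}$. Since $\|Y^r\|_{[\sigma_{i-1},\sigma_i]}\le2r$, the event in the second claim forces $\sigma_k\le t$. □

LEMMA 3.2. *For $r,w\in(0,1]$ we have $P(V>r,\,W>w)\le Ct^2r^{-\alpha}w^{-\alpha}$.*

PROOF. Let $\sigma=\inf\{s:\|Y\|_{[0,s]}>w\}$. Then $\sigma>0$ almost surely, and $P(\sigma\le t)\le Ctw^{-\alpha}$. Given the past up to a finite $\sigma$, the variable $V'=\|Y\|_{[\sigma,\sigma+t]}$ has the law of $V$.

Since $\|Y\|_{[0,\sigma)}\le w$, the event $W>w$ implies $\sigma\le t$ and $V'>w$. It therefore implies $V\le|\Delta Y_\sigma|+2V'$. So the probability to be estimated is at most
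$$P(\sigma\le t,|\Delta Y_\sigma|>r/3)\,P(V>w)+P(\sigma\le t)\,P(V>r/3).$$
We conclude by (H1-$\alpha$) and Lemma 3.1. □

From now on, when (H2-$\delta$) is assumed, *we replace $\delta$ by $\delta\wedge4$ in all formulas*, including the definition of $\gamma$. This changes neither the case nor $u_n$.

LEMMA 3.3. *Under* (H2-$\delta$) *there is $K\ge2$ such that, whenever $t^{1/\alpha}\le\rho$ and $K\rho\le r\le1$,*
$$P(V>r,\ |Y_t|\le\rho)\le Ct^2\big(r^{-2\alpha}(\rho/r)^\delta+1\big).$$

PROOF. Let $C_0=1\vee|y_0|$ under (H2-$\infty$), and $C_0=1$ otherwise. Put $K=2(C_0+1)$, fix an integer $k\ge2+\delta/\alpha$, and set $r'=r/(2kK)$. We split the event into three parts.

First suppose that some jump in $(0,t]$ has modulus bigger than 1. Since $|Y_t|\le1/2$, (2.1) gives $W>1/8$. By Lemma 3.2 this has probability at most $Ct^2$. In the other two parts we exclude such jumps.

Next suppose that at most one jump exceeds $r'$, or that (H2-$\infty$) holds. The sum of the moduli of the jumps exceeding $r'$ is then at most $C_0|Y_t-Y^{r'}_t|$. Therefore
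$$r<V\le C_0\rho+(C_0+1)\|Y^{r'}\|_{[0,t]},$$
and so $\|Y^{r'}\|_{[0,t]}>r/K=2kr'$. By Lemma 3.1 and $t\le\rho^\alpha$, this has probability at most $C(tr^{-\alpha})^k\le Ct^2r^{-2\alpha}(\rho/r)^\delta$.

Finally suppose that at least two jumps have modulus in $(r',1]$, and that the hypothesis holds with a finite $\delta$. By (K3), the probability is at most
$$t^2\iint_{\{r'<|x|,|y|\le1\}}P(|Y_t+x+y|\le\rho)\,F(dx)F(dy).$$
For fixed $x$ and $Y_t$, the integral in $y$ is at most $Cr^{-\alpha}(\rho/r)^\delta$. This follows from (H2-$\delta$) if $\rho\le r'$, and from (H1-$\alpha$) otherwise. The integral in $x$ contributes a factor $Cr^{-\alpha}$. □

LEMMA 3.4. (a) *For $u\ge1$ we have $E((uB)^2\wedge1)\le Ct^2u^\alpha\log(eu)$.*

(b) *Assume* (H2-$\delta$) *and fix $\delta'\in(0,\delta]$. For $\rho\ge t^{1/\alpha}$ and $\lambda>0$,*
$$P(B>\lambda,\ |Y_t|\wedge1\le\rho)\le Ct^2\big(\lambda^{-\alpha}(\rho^2/\lambda)^{\delta'/2}+1\big).$$

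PROOF. If $B>\lambda$, there is $i\ge0$ such that $2^i\sqrt\lambda<V\wedge1\le2^{i+1}\sqrt\lambda$, and then $W>2^{-i-1}\sqrt\lambda$. By Lemma 3.2, each $i$ contributes at most $Ct^2\lambda^{-\alpha}$. Hence, for $R>0$,

$$P(B>\lambda,\ V\wedge1\le R)\le Ct^2\lambda^{-\alpha}\log(eR^2/\lambda)\,1_{\{R^2>\lambda\}}. \tag{3.1}$$

Taking $R=1$ and integrating against $2u^2\lambda\,d\lambda$ over $(0,1/u)$ gives (a).

For (b), take $R=K\rho$ in (3.1), and use $\log(ex)\le Cx^{\delta'/2}$ for $x\ge1$. On the remaining event we have $V\wedge1>r:=K\rho\vee\sqrt\lambda$. This forces $r<1$, so $\rho<1$ and $|Y_t|\le\rho$. Lemma 3.3 applies, and $r^{-2\alpha}(\rho/r)^\delta\le\lambda^{-\alpha}(\rho^2/\lambda)^{\delta'/2}$. □

3.2. *An expansion of the error.* Consider a sequence of schemes (1.2). The grid, the partitions, $\tau$ and $u$ depend on an index $n$, which we omit. Write $V_k=V_{J_k}$, $\Delta_k=\Delta_{J_k}$ and

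$$S_k=\sum_{I\in\pi_k}(|\Delta_I|\wedge1),\qquad B_k=\sum_{I\in\pi_k}B_I .$$

PROPOSITION 3.5. *Suppose that*

$$E(S_k^2)\le Ch_k\ \text{ for all }k,\qquad\text{the sequence } u^2\sum_kB_k^2\text{ is tight}. \tag{3.2}$$

(a) *The sequence $u\max_k|X_{t_k}-\widehat X_k|$ is tight. This remains true if the maximum also includes the errors after all intermediate Euler steps.*

(b) *If moreover $\tau\to0$, then*
$$u\Big(X_\tau-\widehat X_N-g(x_0)\sum_{k=1}^N(\xi_k-\beta_k)\Big)\xrightarrow{P}0 .$$

PROOF. We have $V_IW_I\le\Theta B_I$ and $\sum_{I\in\pi_k}|\Delta_I|\le\Theta S_k$. Since $E\sum_kS_k^2\le C\tau$, we also have $\max_kS_k\le\Theta$.

1. Lemma 2.1 and (2.1) give $|\xi_k|\le CV_k^2$. By Lemma 3.1,
$$|\beta_k|\le E(|\xi_k|\wedge1)\le Ch_k.$$
Also $|\xi_k|\le\Theta B_k$, so $u^2\sum_k|\xi_k|^2$ is tight. As the $\xi_k$ are independent,
$$\exp\Big(-\sum_kE(1-e^{-|u\xi_k|^2})\Big)\ge E\exp\Big(-\sum_k|u\xi_k|^2\Big)\ge c.$$
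Hence $\sum_kE(|u\xi_k|^2\wedge1)\le C$.

Write $u(\xi_k-\beta_k)=\xi_k'+\xi_k''$, where $\xi_k''=u\xi_k1_{\{u|\xi_k|>1\}}$. Then $\sum_k|\xi_k''|\le u^2\sum_k|\xi_k|^2$ is tight. The variable $\xi_k'$ is centered and independent of the past up to $t_{k-1}$, and $\sum_kE|\xi_k'|^2\le C$. Since $g$ is bounded, Doob's inequality shows that the sums
$$Z_k'=u\sum_{j\le k}g(X_{t_{j-1}})(\xi_j-\beta_j)$$
have a tight maximum. If $\tau\to0$, then $E\sup_{t\le\tau}|g(X_t)-g(x_0)|^2\to0$, and the same decomposition gives

$$Z_N'-u\,g(x_0)\sum_k(\xi_k-\beta_k)\xrightarrow P0. \tag{3.3}$$

2. Let $I_1,\dots,I_l$ be the intervals of $\pi_k$ in chronological order. Let $e_i$ be the error after $i$ Euler steps started from $X_{t_{k-1}}$. Then $e_0=0$ and
$$|e_i-e_{i-1}-R_{I_i}|\le C|\Delta_{I_i}|\,|e_{i-1}|.$$
Lemma 2.1 gives first $\max_i|e_i|\le\Theta B_k$, and then

$$|X_{t_k}-\Psi_k(X_{t_{k-1}})-g(X_{t_{k-1}})\xi_k|\le\Theta(S_k+V_k)B_k .$$

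Put $Z_k=u\sum_{j\le k}(X_{t_j}-\Psi_j(X_{t_{j-1}})-g(X_{t_{j-1}})\beta_j)$. By the Cauchy–Schwarz inequality and (2.1),

$$\max_k|Z_k-Z_k'|\le\Theta\Big(\sum_kS_k^2+V_{(0,\tau]}^2\Big)^{1/2}\Big(u^2\sum_kB_k^2\Big)^{1/2}. \tag{3.4}$$

The right side is tight, and it tends to 0 in probability if $\tau\to0$.

The Jacobian $D\Psi_k(x)$ is a product of matrices $\mathrm{Id}+D(f\Delta_{I_i})$, evaluated at points within distance $\Theta S_k$ of $x$. Expanding the product gives

$$\sup_x|D\Psi_k(x)-\mathrm{Id}-D(f\Delta_k)(x)|\le\Theta S_k^2. \tag{3.5}$$

3. Let $U_k=u(X_{t_k}-\widehat X_k)$. Let $\Delta_k'$ be the increment over $J_k$ of the martingale $M^1$ from the proof of Lemma 3.1. From (1.2), (3.5) and the Lipschitz property of $g$ we get
$$U_k=Z_k+M_k+\sum_{j\le k}Q_j,\qquad M_k=u\sum_{j\le k}\big(f(X_{t_{j-1}})-f(\widehat X_{j-1})\big)\Delta_j',$$
where
$$|Q_j|\le\kappa_j|U_{j-1}|,\qquad \kappa_j=\Theta(|\Delta_j-\Delta_j'|+S_j^2+h_j).$$
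The process $Y-M^1$ has finite variation. So $\sum_j\kappa_j$ is tight, and it tends to 0 in probability if $\tau\to0$.

Write $M_k^*=\max_{j\le k}|M_j|$. Gronwall's lemma, applied pathwise, gives $|U_k|\le\Theta(1+M_k^*)$ for all $k$. For $K\ge1$, let $T$ be the first $k$ such that $|U_k|>K(1+M_k^*)$. This is a stopping time, and $P(T\le N)\le P(\Theta>K)$. Since $M$ is a martingale, Doob's inequality gives
$$E\big((M^*_{k\wedge T})^2\big)\le CK^2\sum_{j\le k}h_j\Big(1+E\big((M^*_{(j-1)\wedge T})^2\big)\Big).$$
Therefore $E((M^*_{N\wedge T})^2)\le e^{CK^2\tau}-1$.

As $K$ is arbitrary, $M_N^*$ is tight, and so is $\max_k|U_k|$. The intermediate errors in the cell $J_k$ are at most $\Theta(B_k+|U_{k-1}|/u)$, so (a) follows. If $\tau\to0$, then $M_N$ and $\sum_jQ_j$ tend to 0 in probability. Together with (3.3) and (3.4), this proves (b). □

**4. The key lemmas.** Under (H2-$\delta$) we define, for $\Lambda\ge1$,

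$$\phi(\Lambda)=\Lambda^{-2}\Big(1+\int_1^\Lambda x^{1-\gamma}dx\Big).$$

In Cases 1, 2 and 3 this is of order $\Lambda^{-2}$, $\Lambda^{-2}\log(e\Lambda)$ and $\Lambda^{-\gamma}$, respectively. Consequently, for all large $N$,

$$N\phi(Ka_N)\le CK^{-\alpha}\quad(K\ge1),\qquad N\phi(\eta a_N)\ge c\eta^{-\alpha}\quad\Big(\frac1{\log N}\le\eta\le1\Big). \tag{4.1}$$

We show that $\phi$ governs both the error left by bisection and the uncertainty inside a cell of which only the increment is known. We work on the single cell $(0,h]$, with the notation (1.3). Constants may depend on $L$.

4.1. *The error left by bisection.*

LEMMA 4.1. *Assume* (H2-$\delta$), *and let $\pi_1$ be given by the bisection rule on $(0,h]$. Then $E(\#\pi_1)\le C$ and $E(S_1^2)\le Ch$. Moreover, for $\Lambda\ge1$,*

$$E\Big(\Big(\frac{B_1}{\Lambda\varepsilon^2}\Big)^2\wedge1\Big)\le C(\phi(\Lambda)+h^2). \tag{4.2}$$

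PROOF. Let $\mathcal D_j$ be the family of the $2^j$ dyadic subintervals of length $2^{-j}h$. Let $\nu_j$ be the number of $I\in\mathcal D_j$ such that $|\Delta_I|\wedge1>\rho_j$. This variable is binomial, and it vanishes if $\rho_j\ge1$. By Lemma 3.1 its mean is at most $Ch\rho_j^{-\alpha}\le C$. Hence
$$E\nu_j\le E\nu_j^2\le Ch\rho_j^{-\alpha}\le C2^{-j\alpha/8}.$$

Each $I\in\pi_1\cap\mathcal D_j$ satisfies $|\Delta_I|\wedge1\le\rho_j$, and for $j\ge1$ there are at most $2\nu_{j-1}$ such intervals. This gives $E(\#\pi_1)\le C$. It also gives
$$(ES_1^2)^{1/2}\le\varepsilon+C\sqrt h\sum_{j:\rho_j<1}\rho_j^{1-\alpha/2}\le C\sqrt h .$$

For $I\in\mathcal D_j$ put $B_I'=B_I1_{\{|\Delta_I|\wedge1\le\rho_j\}}$. We have $h\le\varepsilon^\alpha$ and $\delta\le4$, so Lemma 3.4(b) gives, for $x>0$,
$$P(B_I'>x\varepsilon^2)\le C4^{-j}\big(2^{j\delta'/8}x^{-\alpha-\delta'/2}+h^2\big)\le C2^{-3j/2}\big(x^{-\alpha-\delta'/2}+h^2\big).$$
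For $x\ge1$ we take $\delta'=\delta$. For $x<1$ we take $\delta'$ so small that $\alpha+\delta'/2<2$. With $\zeta_I=(B_I'/\Lambda\varepsilon^2)\wedge1$, we obtain

$$E\zeta_I^2=\frac2{\Lambda^2}\int_0^\Lambda xP(B_I'>x\varepsilon^2)\,dx\le C2^{-3j/2}(\phi(\Lambda)+h^2).$$

Let $j\ge1$ and $I\in\mathcal D_j$. If we leave the parent of $I$ out of the count $\nu_{j-1}$, the count decreases by at most 1 and becomes independent of $\zeta_I$. So $E(\nu_{j-1}\zeta_I^2)\le CE\zeta_I^2$. By the Cauchy–Schwarz inequality,
$$E\Big(\Big(\sum_{I\in\pi_1\cap\mathcal D_j}\zeta_I\Big)^2\Big)\le2\sum_{I\in\mathcal D_j}E(\nu_{j-1}\zeta_I^2)\le C2^{-j/2}(\phi(\Lambda)+h^2).$$
The final bound also holds for $j=0$. Since $(B_1/\Lambda\varepsilon^2)\wedge1\le\sum_{I\in\pi_1}\zeta_I$, Minkowski's inequality gives (4.2). □

4.2. *The uncertainty left by an increment.* Assume (H3). Let $G$ be a real bilinear form on $\mathbb R^m$ such that $G(y,y)\ne0$ for some $y\in\mathcal E$. Put $\chi=G(A_{(0,h]})$. Let $\chi'$ be a conditionally independent copy of $\chi$ given $Y_h$, and define

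$$\theta_\lambda(y)=E\Big(\frac{(\chi-\chi')^2}{\lambda^2}\wedge1\ \Big|\ Y_h=y\Big).$$

LEMMA 4.2. *There is $L\ge1$ such that the following holds for all small enough $h$.*

(a) *If $\varepsilon^{11/10}\le\lambda\le\varepsilon^{9/10}$, then $E\,\theta_\lambda(Y_h)\ge ch^2\lambda^{-\alpha}\log(1/h)$.*

(b) *Under the assumptions of Theorem* 1.2(b), *there is $c_1>0$ such that, whenever $\lambda=\Lambda\varepsilon^2\le c_1$ with $\Lambda\ge1$,*
$$P\big(|Y_h|\le\varepsilon,\ \theta_\lambda(Y_h)\ge c_1\phi(\Lambda)\big)\ge c_1 .$$

PROOF. 1. A nonzero quadratic form cannot vanish on an open set, so there is a unit vector $\mathbf e\in\Gamma$ with $G(\mathbf e,\mathbf e)\neq0$. Write $\mathbb B(y,r)$ for closed balls of $\mathcal E$. Fix $\kappa\in(0,1/20]$ such that $\mathbb B(\mathbf e,5\kappa)\subset\Gamma$ and $|G(z,\mathbf e)|\ge|G(\mathbf e,\mathbf e)|/2$ for $z$ in this ball. Put
$$O_\rho=\mathbb B(\rho\mathbf e,\kappa\rho).$$
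The balls $O_\rho$ and $O_{\rho'}$ are disjoint if $\rho'\ge2\rho$.

By Lemma 3.1, we can choose $L$ so that the event $\Omega'=\{\sup_{t\le h}|Y_t|\le\varepsilon/20\}$ has probability at least $1/2$ for all small $h$.

A path in $\Omega'$ has no jump bigger than $\varepsilon/10$ in $(0,h]$. So any path has at most one pair of jumps in $(0,h]$, both bigger than $\varepsilon/10$, whose removal leaves a path in $\Omega'$. By (K3), every nonnegative functional $\Phi$ therefore satisfies

$$\begin{aligned}E\Phi(Y)\ge\iint_{0<s<s'<h}ds\,ds'&\iint_{\{|x|,|y|>\varepsilon/10\}}F(dx)F(dy)\\&\times E\big(1_{\Omega'}\Phi(Y+x1_{[s,\infty)}+y1_{[s',\infty)})\big).\end{aligned} \tag{4.3}$$

The modified path has terminal value $Y_h+x+y$. For almost all $s,s'$, its value of $\chi$ is

$$\chi(Y)+\ell_s(x)+\ell_{s'}(y)+G(x,y),\qquad \ell_s(x)=G(Y_{s-},x)+G(x,Y_h-Y_s). \tag{4.4}$$

On $\Omega'$ the linear forms $\ell_s$ have norm at most $C\varepsilon$.

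We can realize $\chi'$ as a Borel function of $Y_h$ and of a uniform variable independent of $Y$. We condition on the latter. It is then enough to obtain lower bounds, uniform over Borel functions $\psi$, for integrals of
$$\Phi=\frac{(\chi-\psi(Y_h))^2}{\lambda^2}\wedge1 .$$
In (4.3) we bound $F$ from below by (H3) and use $z=x+y$ as one of the two variables. When $Y,s,s'$ and $z$ are fixed, $\psi(Y_h+z)$ is a constant, whereas (4.4) still varies.

2. We prove (a). Let $\rho$ be a power of 2 in $[\varepsilon^{1/3},\varepsilon^{1/4}]$, and put $w=K\lambda/\rho$, where $K$ is a constant chosen below. As $h\to0$ we have $\varepsilon/w\to0$ and $w/\rho\to0$, uniformly in $\rho$ and $\lambda$. We restrict (4.3) to $z\in O_\rho$ and $y\in O_w$. For small $h$, we then have $x=z-y\in\mathbb B(\rho\mathbf e,2\kappa\rho)$.

At fixed $z$, the derivative of (4.4) with respect to $y$ in the direction $\mathbf e$ is $G(z,\mathbf e)+O(\varepsilon+w)$. Its modulus is at least $c\rho$. On each chord of $O_w$ parallel to $\mathbf e$, the set where (4.4) is within $\lambda$ of $\psi(Y_h+z)$ thus has length at most $C\lambda/\rho=Cw/K$. If $K$ is large enough, $\Phi=1$ on at least half of the volume of $O_w$.

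The contribution of $\rho$ to (4.3) is therefore at least $ch^2\rho^{-\alpha}w^{-\alpha}\ge ch^2\lambda^{-\alpha}$. Different values of $\rho$ correspond to disjoint regions, and there are at least $c\log(1/h)$ of them. This proves (a).

3. We prove (b). Let $O=\mathbb B(\varepsilon\mathbf e/2,\kappa\varepsilon)$, and define a measure on $\mathbb R^m$ by
$$\mu(H)=\frac1{|O|}\int_OP(\Omega'\cap\{Y_h+z\in H\})\,dz .$$
Its mass is at least $1/2$, and it is carried by $\{|y|\le\varepsilon\}$. On $O$ we have $hF(dz)\ge c\,dz/|O|$. The version of (4.3) with one jump thus gives

$$P(Y_h\in H)\ge c\mu(H)\qquad\text{for all Borel sets }H. \tag{4.5}$$

Next we restrict (4.3) to $z\in O$ and $x\in O_\rho$, for the following values of $\rho$.

- In all cases we use $\rho=\varepsilon/4$. Then $y=z-x\in\mathbb B(\rho\mathbf e,5\kappa\rho)\subset\Gamma$.
- In Cases 2 and 3 we also use all $\rho=2^i\varepsilon/\kappa\le\sqrt\lambda$ with integer $i\ge0$. Then $y\in\mathbb B(-\rho\mathbf e,2\kappa\rho)\subset-\Gamma=\Gamma$.

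For each of these values we have $\rho^2\le\lambda$ and $|x|,|y|>\varepsilon/10$. If $\lambda$ is small enough, we also have $F(dx)F(dy)\ge c\rho^{-2\alpha-2q}dx\,dz$ on the corresponding region.

Fix $z$. On each line parallel to $\mathbf e$, (4.4) is a quadratic polynomial in $x$ with leading coefficient $-G(\mathbf e,\mathbf e)$. The set where it is within $\eta\rho^2$ of a given constant has length at most $C\sqrt\eta\,\rho$, whatever the other coefficients are. Choosing $\eta$ small, we get $\Phi\ge c\rho^4/\lambda^2$ on at least half of the volume of $O_\rho$.

Apply (4.3) to $\Phi1_{\{Y_h\in H\}}$. Since $h=L^{-\alpha}\varepsilon^\alpha$, we obtain

$$\begin{aligned}E(\theta_\lambda(Y_h)1_{\{Y_h\in H\}})&\ge c\mu(H)\sum_\rho h^2\rho^{-2\alpha-q}\varepsilon^q\frac{\rho^4}{\lambda^2}\\&\ge \frac{c\mu(H)}{\Lambda^2}\sum_\rho\Big(\frac\rho\varepsilon\Big)^{4-2\alpha-q}\ \ge\ c_0\,\phi(\Lambda)\mu(H)\end{aligned}$$

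for some $c_0>0$. In Case 1 the last inequality holds because $\phi(\Lambda)\le C\Lambda^{-2}$. In Cases 2 and 3 it follows by summing over $\rho$, since the exponent is then $4-2\gamma$.

Now take $H=\{\theta_\lambda<c_0\phi(\Lambda)/4\}$. The left side is at most $c_0\phi(\Lambda)/4$, so $\mu(H)\le1/4$. Hence $\mu(H^c\cap\{|y|\le\varepsilon\})\ge1/4$, and (b) follows from (4.5). □

**5. Proofs of the main results.**

5.1. *Proof of Theorem* 1.1. First let $f$ have compact support. We check (3.2), using the inequality

$$P\Big(u^2\sum_kB_k^2\ge K^2\Big)\le\sum_kE\big((uB_k/K)^2\wedge1\big). \tag{5.1}$$

Suppose that $\pi_k=\{J_k\}$, on an arbitrary grid. The first part of (3.2) follows from Lemma 3.1. By (5.1) and Lemma 3.4(a), the second part holds as soon as

$$u\to\infty,\qquad u^\alpha\log(eu)\sum_kh_k^2\le C. \tag{5.2}$$

This is satisfied in (a).

Suppose now that the bisection rule is applied to $N$ cells of the same length $h$, where

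$$N\to\infty,\qquad u=1/(\varepsilon^2a_N). \tag{5.3}$$

Lemma 4.1 gives the first part of (3.2), and it shows that the cost is at most $CN$. By (4.1) and (4.2), the right side of (5.1) is at most $CK^{-\alpha}+C/N$. This gives the second part of (3.2). Condition (5.3) is satisfied in (b).

In both situations, Proposition 3.5(a) gives the result.

For general $f$, let $f_R$ be a $C^2$ function with compact support which equals $f$ on $\{|x|\le R+2\}$. On the event $\{\sup_{t\le1}|X_t|\le R\}$, the solutions for $f$ and $f_R$ agree. By Proposition 3.5(a), outside a part of this event whose probability tends to 0, the scheme for $f_R$ evaluates its coefficients only in $\{|x|\le R+1\}$. Since $\pi_k$ and $\beta_k$ do not depend on $f$, the two schemes then agree as well. We conclude by letting $R\to\infty$. □

5.2. *A lower bound on a short interval.* In this subsection $f$ has compact support and $g(x_0)(y,y)\neq0$ for some $y\in\mathcal E$.

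In the situation of Theorem 1.2(a), let $r_n=v_n$ and consider nonadaptive methods only. In that of Theorem 1.2(b), let $r_n=u_n$. Define

$$p_n(\tau)=\sup P\big(|Z-X_\tau|\le\tau^{1+2/\alpha}/r_n\big).$$

The supremum is over the outputs $Z$ of methods without auxiliary randomness which make at most $n$ evaluations, all in $[0,\tau]$.

PROPOSITION 5.1. *We have $\lim_{\tau\to0}\limsup_np_n(\tau)=0$.*

PROOF. By a diagonal argument, it is enough to prove that $p_n(\tau_n)\to0$ whenever $\tau_n\to0$ and $\tau_n\ge1/\log n$. Fix such a sequence $\tau=\tau_n$, and for each $n$ a method with output $Z$. Choose a unit vector $\mathbf l\in\mathbb R^d$ such that $G=\langle\mathbf l,g(x_0)(\cdot,\cdot)\rangle$ is as in Section 4.2. Take $L$ from Lemma 4.2.

1. In each of the two situations we will construct a sequence of schemes (1.2) on $[0,\tau]$ and $\sigma$-fields $\mathcal G$ with these properties:

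- (3.2) holds, and $u$ is of the exact order $\tau^{-2/\alpha}r_n$;
- $Z$ and $\widehat X_N$ are $\mathcal G$-measurable;
- the variables $\chi_k=G(\xi_k)$ are conditionally independent given $\mathcal G$.

Suppose this is done. The variable $\Xi=\langle\mathbf l,Z-\widehat X_N\rangle+\sum_kG(\beta_k)$ is $\mathcal G$-measurable, and $\tau^{1+2/\alpha}/r_n\le C\tau/u$. By Proposition 3.5(b), we can choose $\eta=\eta(n)\to0$, with $\eta\ge1/\log n$, so slowly that $\lambda=\eta/u$ satisfies
$$P\big(|Z-X_\tau|\le\tau^{1+2/\alpha}/r_n\big)\le P\Big(\Big|\sum_k\chi_k-\Xi\Big|\le\lambda\Big)+o(1).$$
Let $\chi_k'$ be a conditionally independent copy of $\chi_k$ given $\mathcal G$. By (K4), applied conditionally on $\mathcal G$, it then suffices to prove that

$$\sum_kE\Big(\frac{(\chi_k-\chi_k')^2}{\lambda^2}\wedge1\ \Big|\ \mathcal G\Big)\xrightarrow P\infty. \tag{5.4}$$

2. Consider the nonadaptive situation. Put $h=\tau/(2n)$. Let the grid consist of the multiples of $h$ in $[0,\tau]$ and of the evaluation times of the method. Take $\pi_k=\{J_k\}$ and $u=\tau^{-2/\alpha}v_n$. Since $\sum_kh_k^2\le\tau^2/(2n)$ and $\log u\le C\log n$, condition (5.2) holds. The $\sigma$-field $\mathcal G$ generated by the $\Delta_k$ has the required properties.

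At least $n$ cells have length exactly $h$. Their contributions to (5.4) are the independent variables $\theta_\lambda(\Delta_k)\in[0,1]$. Both $\varepsilon$ and $\lambda$ are of the form $n^{-1/\alpha+o(1)}$, so Lemma 4.2(a) applies for large $n$. The sum of these variables therefore has mean at least
$$cnh^2\lambda^{-\alpha}\log n\ge c\eta^{-\alpha}\to\infty.$$
Its variance is at most its mean, so (5.4) holds.

3. Consider the adaptive situation. With $c_1$ as in Lemma 4.2(b), put $N=\lceil4/c_1\rceil n$ and $h=\tau/N$. Apply the bisection rule to the $N$ cells of length $h$, and take $u$ as in (5.3). Then (3.2) holds, and $u$ has the required order.

Let $Y^{(k)}$ be the path of the increments of $Y$ within $J_k$. Let $\mathcal G_0$ be generated by all the partitions $\pi_k$ and the increments $\Delta_I$, $I\in\pi_k$. The data coming from $J_k$ are functions of $Y^{(k)}$ alone, so the $Y^{(k)}$ are conditionally independent given $\mathcal G_0$. On $\{|\Delta_k|\le\varepsilon\}$ the cell $J_k$ is not split, and the conditional law of $Y^{(k)}$ is its law given $\Delta_k$.

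Let $\mathcal K$ be the random set of those $k$ for which the method evaluates $Y$ in $J_k$. It has at most $n$ elements. Let $\mathcal G$ be generated by $\mathcal G_0$, by $\mathcal K$, and by the whole paths $Y^{(k)}$ for $k\in\mathcal K$. Then $Z$ and $\widehat X_N$ are $\mathcal G$-measurable.

For any fixed set $\mathcal K_0$, the event $\{\mathcal K=\mathcal K_0\}$ belongs to $\mathcal G_0\vee\sigma(Y^{(k)}:k\in\mathcal K_0)$. Indeed, this information allows one to run the method until it stops or asks for a time in another cell. Consequently, given $\mathcal G$, the paths $Y^{(k)}$ with $k\notin\mathcal K$ are still independent, and they have the same laws as given $\mathcal G_0$. The other paths are $\mathcal G$-measurable. So $\mathcal G$ has the required properties.

Here $\lambda=\Lambda\varepsilon^2\to0$, with $\Lambda=\eta a_N\ge1$ for large $n$. Call the cell $J_k$ *good* if
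$$|\Delta_k|\le\varepsilon\quad\text{and}\quad\theta_\lambda(\Delta_k)\ge c_1\phi(\Lambda).$$
By Lemma 4.2(b), the cells are good independently of each other, each with probability at least $c_1$. With probability tending to 1 there are at least $2n$ good cells, and then at least $n$ of them have their index outside $\mathcal K$. By (4.1), the sum in (5.4) is then at least
$$c_1n\phi(\eta a_N)\ge c\eta^{-\alpha}\to\infty .$$
This proves (5.4). □

5.3. *Proof of Theorem* 1.2. We keep the notation $r_n$, and we may suppose that $\eta_n>0$.

1. We begin with three reductions.

First, the solution and the event $\Omega_0$ are unchanged on $\{\sup_{t\le1}|X_t|\le R\}$ when $f$ is replaced by $f_R$. So we may assume that $f$ has compact support.

Second, stopping the $n$th method after $Kn$ evaluations changes its output with probability at most $1/K$. So we may assume that it never makes more than $Kn$ evaluations, where $K$ is a fixed integer.

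Third, by right continuity, condition (i) holds if and only if it holds for some rational $t_0\in[0,1)$. It is enough to treat each $t_0$ separately. We condition on the auxiliary variables and on the path of $Y$ up to $t_0$, and we use the Markov property and dominated convergence.

We are left with the following situation. The horizon is some $T\in(0,1]$, the methods have no auxiliary randomness, and $g(x_0)(y,y)\ne0$ for some $y\in\mathcal E$. Let $\Omega_1$ be the event that (ii) holds on $(0,T]$. We have to show that the events
$$H_n=\{r_n|Z^n-X_T|\le\eta_n\}\cap\Omega_1$$
satisfy $P(H_n)\to0$.

2. Fix $\tau\in(0,T)$. Let $\varphi(x)$ be the value at time $T$ of the solution started from $x$ at time $\tau$. The random map $\varphi$ depends only on the increments of $Y$ after $\tau$, and $X_T=\varphi(X_\tau)$. By (K5), $\varphi$ is $C^1$ and $D\varphi(X_\tau)$ is invertible on $\Omega_1$.

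Let $\overline X^n$ be the terminal value of the scheme (1.2) on $[0,\tau]$ with $n$ equal cells, no subdivision and $u=v_n$. By (5.2) and Proposition 3.5, there are numbers $s_n\to0$ such that $P(|\overline X^n-X_\tau|<s_n)\to1$.

Enumerate $\mathbb Q^d$, and let $\widetilde Z^n$ be the first $x\in\mathbb Q^d$ such that
$$|x-\overline X^n|<s_n,\qquad|\varphi(x)-Z^n|<2\eta_n/r_n .$$
Put $\widetilde Z^n=0$ if there is no such point.

Conditionally on the increments of $Y$ after $\tau$, an evaluation at a time later than $\tau$ amounts to an evaluation at $\tau$. So $\widetilde Z^n$ is then the output of a method on $[0,\tau]$ with at most $n'=(K+1)n$ evaluations. This method is nonadaptive if the original one is. Hence

$$P\big(|\widetilde Z^n-X_\tau|\le\tau^{1+2/\alpha}/r_{n'}\big)\le p_{n'}(\tau). \tag{5.5}$$

On $H_n\cap\{|\overline X^n-X_\tau|<s_n\}$, the point $X_\tau$ satisfies both strict inequalities above. By continuity, some rational point does too. On this event we therefore have
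$$|\widetilde Z^n-X_\tau|<2s_n,\qquad|\varphi(\widetilde Z^n)-\varphi(X_\tau)|\le3\eta_n/r_n .$$
Now $\varphi$ is differentiable at $X_\tau$, and $r_{n'}\le Cr_n$. So on the same event, as soon as $n$ exceeds an almost surely finite random index,
$$|\widetilde Z^n-X_\tau|\le6\,|D\varphi(X_\tau)^{-1}|\,\eta_n/r_n\le\tau^{1+2/\alpha}/r_{n'} .$$
With (5.5), this gives $\limsup_nP(H_n)\le\limsup_np_n(\tau)$. Letting $\tau\to0$ and applying Proposition 5.1 completes the proof. □

## REFERENCES

BEN ALAYA, M., KEBAIER, A. and NGO, T. B. T. (2021). Asymptotic behavior of the multilevel type error for SDEs driven by a pure jump Lévy process. arXiv:2104.13812.

CLARK, J. M. C. and CAMERON, R. J. (1980). The maximum rate of convergence of discrete approximations for stochastic differential equations. In *Stochastic Differential Systems: Filtering and Control* 162–171. Springer, Berlin.

DEREICH, S. (2011). Multilevel Monte Carlo algorithms for Lévy-driven SDEs with Gaussian correction. *Ann. Appl. Probab.* **21** 283–311.

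ESSEEN, C.-G. (1968). On the concentration function of a sum of independent random variables. *Z. Wahrsch. Verw. Gebiete* **9** 290–308.

FIGUEROA-LÓPEZ, J. E. and TANKOV, P. (2014). Small-time asymptotics of stopped Lévy bridges and simulation schemes with controlled bias. *Bernoulli* **20** 1126–1164.

FOURNIER, N. (2011). Simulation and approximation of Lévy-driven stochastic differential equations. *ESAIM Probab. Stat.* **15** 233–248.

HOFFMANN-JØRGENSEN, J. (1974). Sums of independent Banach space valued random variables. *Studia Math.* **52** 159–186.

JACOD, J. (2004). The Euler scheme for Lévy driven stochastic differential equations: Limit theorems. *Ann. Probab.* **32** 1830–1872.

JACOD, J. and PROTTER, P. (1998). Asymptotic error distributions for the Euler method for stochastic differential equations. *Ann. Probab.* **26** 267–307.

LAST, G. and PENROSE, M. (2018). *Lectures on the Poisson Process.* Cambridge Univ. Press.

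LÉPINGLE, D. (1976). La variation d'ordre $p$ des semi-martingales. *Z. Wahrsch. Verw. Gebiete* **36** 295–316.

MÜLLER-GRONBACH, T. (2004). Optimal pointwise approximation of SDEs based on Brownian motion at discrete points. *Ann. Appl. Probab.* **14** 1605–1642.

PROTTER, P. (2005). *Stochastic Integration and Differential Equations*, 2nd ed. Springer, Berlin.

PRZYBYŁOWICZ, P., SCHWARZ, V. and SZÖLGYENYI, M. (2023). Lower error bounds and optimality of approximation for jump-diffusion SDEs with discontinuous drift. arXiv:2303.05945.

PRZYBYŁOWICZ, P., SOBIERAJ, M. and STĘPIEŃ, Ł. (2022). Efficient approximation of SDEs driven by countably dimensional Wiener process and Poisson random measure. *SIAM J. Numer. Anal.* **60** 824–855.

RUBENTHALER, S. (2003). Numerical simulation of the solution of a stochastic differential equation driven by a Lévy process. *Stochastic Process. Appl.* **103** 311–349.

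WILLIAMS, D. R. E. (2001). Path-wise solutions of stochastic differential equations driven by Lévy processes. *Rev. Mat. Iberoamericana* **17** 295–329.

YOUNG, L. C. (1936). An inequality of the Hölder type, connected with Stieltjes integration. *Acta Math.* **67** 251–282.
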